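\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Comment}[section]

\newcommand{\Ep}{\mathrm{E}}
\newcommand{\barEp}{\bar{\mathrm{E}}}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\usig}{\underline{\sigma}}

\title{A Short Proof of the Gaussian Approximation for Maxima of Sums of
High-Dimensional Random Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Chernozhukov,
Chetverikov and Kato (2013) that compares the largest coordinate of a sum of
independent random vectors with its Gaussian counterpart. The proof uses one
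test function, $1/(1+\sum_j e^{z_j})$. For this function, the error made by
replacing a summand with a Gaussian vector is cancelled by a small
deterministic shift of each coordinate. Lindeberg's method, in its original
order, then becomes a monotone chain of inequalities. One integration by parts
with the same function gives the required anti-concentration bound. We obtain
the theorem in full, with $n^{-1/6}$ in place of $n^{-1/8}$ and without fourth
moments. The multiplier bootstrap theorems follow as well.

\medskip\noindent
\textit{AMS subject classifications:} 60F05, 62E17, 62F40.\\
\textit{Keywords:} maxima of sums, Lindeberg method, logistic smoothing,
anti-concentration.
\end{abstract}

\section{Introduction}

Take independent centered random vectors $x_1,\dots,x_n$ in $\RR^p$ with finite
second moments, and independent Gaussian vectors $y_i\sim N(0,\Ep[x_ix_i'])$.
Put
\[
X:=\frac1{\sqrt n}\sum_{i=1}^n x_i,\qquad
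Y:=\frac1{\sqrt n}\sum_{i=1}^n y_i,\qquad
T_0:=\max_{1\le j\le p}X_j,\qquad Z_0:=\max_{1\le j\le p}Y_j .
\]
The quantity to be bounded is
\[
\rho:=\sup_{t\in\RR}|\Pr(T_0\le t)-\Pr(Z_0\le t)|.
\]
Writing $\barEp$ for $n^{-1}\sum_{i=1}^n\Ep$, set
$\sigma_j^2:=\barEp[x_{ij}^2]$ and $M_k:=\max_j(\barEp[|x_{ij}|^k])^{1/k}$.
For $\gamma\in(0,1)$, let $u(\gamma)$ be the smallest $u\ge0$ for which each of
the events
\[
\{|x_{ij}|\le u\sigma_j\text{ for all }i,j\}\quad\text{and}\quad
\{|y_{ij}|\le u\sigma_j\text{ for all }i,j\}
\]
has probability at least $1-\gamma$. (The minimum exists by right-continuity.)
The main theorem of Chernozhukov, Chetverikov and Kato
\cite[Theorem 2.2]{CCK13} says that if $0<c_1\le\sigma_j^2\le C_1$ for all $j$,
then for all $\gamma\in(0,1)$,
\begin{equation}\label{eq:CCK}
\rho\le C\Big\{n^{-1/8}(M_3^{3/4}\vee M_4^{1/2})\log^{7/8}(pn/\gamma)
+n^{-1/2}u(\gamma)\log^{3/2}(pn/\gamma)+\gamma\Big\},
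\end{equation}
where $C$ depends only on $c_1$ and $C_1$. The correlations between coordinates
are arbitrary, and $p$ may be exponentially large in a power of $n$.

The \textit{main} contribution of this paper is a proof of \eqref{eq:CCK} that
takes about two pages, anti-concentration included. Apart from elementary
inequalities, the only outside fact it uses is Gaussian integration by parts.

The difficulty in \eqref{eq:CCK} is that in $M_3$ the maximum over $j$ stands
outside both the expectation and the average over $i$. Lindeberg's method
\cite{Lindeberg} replaces $x_i$ by $y_i$ for one $i$ at a time and adds up the
errors. Applied to a smoothed maximum, as in Chatterjee \cite{Chatterjee05a},
it quickly gives a bound in terms of $\barEp[\max_j(|x_{ij}|+|y_{ij}|)^3]$; see
\cite[Lemma 2.3]{CCK13}. With more care the maximum can be moved past the
expectation, but it stays inside the average over $i$; see \cite{KMB21} and
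\cite[Section 4]{Koike21}. For regression designs with entries bounded by
$B_n$, both quantities can have order $B_n^3$ while $M_3^3$ has order $B_n$.
This obstacle was overcome in \cite{CCK13,CCK17} by Slepian interpolation with
leave-one-out expansions, and in \cite{DZ20,Koike21,CCKK22} by replacing the
summands in a random order.

We keep the fixed order and account for the errors differently. For the function
\begin{equation}\label{eq:f}
f(z):=\frac1{1+\sum_{j=1}^pe^{z_j}},\qquad z\in\RR^p,
\end{equation}
the error that coordinate $j$ contributes to one replacement is at most a
constant times $|\partial_jf|$ times the third absolute moments of that
coordinate. Moving coordinate $j$ by a constant times these moments therefore
cancels the error. The moves are deterministic, and they add up over $i$
separately in each coordinate. We take the maximum over $j$ only after the last
replacement, and this produces $M_3^3$.

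Three further simplifications come with this choice. First, $f(z+w)/f(z)$ has
the form $1/(1+s)$ for a scalar $s$, so three terms of a geometric series take
the place of bounds on arrays of partial derivatives. Second, truncation is
absorbed into the same expansion. Truncated variables are never recentered, and
no concentration inequality is needed. Third, there is a single smoothing
parameter, and it is chosen by balancing two terms.

Several ingredients are borrowed. The function $f$ is a logistic function of
the log-sum-exp maximum used in \cite{Chatterjee05a,Chatterjee05b,CCK13}, and
the stability of its weights under bounded perturbations was identified in
\cite[Lemma A.6]{CCK13}. The closest recent work is by Chernozhukov,
Chetverikov, Kato and Koike \cite{CCKK26}, who use logistic smoothing, together
with Slepian interpolation, and derive Gaussian estimates from the logistic
weights. Our shift is analogous to the compensator of an exponential
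supermartingale, as in \cite{Freedman}. Its use for comparing maxima,
Lemma~\ref{lem:swap}, is the step that we believe to be new. We do not improve
the known rates. Up to logarithms and under suitable tail conditions,
$n^{-1/6}$ was reached in \cite{CCK17}, $n^{-1/4}$ in \cite{CCKK22}, $n^{-1/3}$
in \cite{GZ26}, and $n^{-1/2}$ in \cite{CCKK26,LM26}.

\subsection{Organization of the paper}
Section~\ref{sec:GA} states the Gaussian approximation and the results that
lead to it. Section~\ref{sec:boot} recovers the bootstrap theorems of
\cite{CCK13}. The complete proof of \eqref{eq:CCK} consists of
Appendix~\ref{app:prelim} and Appendices~\ref{app:swap}--\ref{app:main}. The
remaining appendices treat the examples and the bootstrap.

\subsection{Notation}
As in \cite{CCK13}, $p\ge3$. We take $(x_i)$ and $(y_i)$ to be independent of
each other. We write $\Sigma$ for the covariance matrix of $Y$, so that
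$\Sigma_{jj}=\sigma_j^2$, and we assume throughout that
$\usig:=\min_j\sigma_j>0$. Scalar functions act on vectors coordinate by
coordinate: for $w\in\RR^p$ and $c\in\RR$, each of $e^w$, $w^2$, $|w|^3$ and
$w+c$ is a vector. The symbol $\lesssim$ hides an absolute constant, and $C$
denotes a constant that depends only on $c_1$ and $C_1$.

\section{Gaussian Approximation for Maxima by Shifted Replacement}\label{sec:GA}

This section compares $T_0$ with $Z_0$, starting from the replacement of a
single summand. For $w\in\RR^p$, define the truncated vector $\tilde w$ by
\[
\tilde w_j:=w_j1\{|w_j|\le1\},
\]
and put $K:=27e^3$.

\begin{lemma}[Replacement at the Price of a Shift]\label{lem:swap}
Let $\xi$ and $\eta$ be random vectors in $\RR^p$ with finite third moments,
$\Ep[\xi]=\Ep[\eta]$ and $\Ep[\xi\xi']=\Ep[\eta\eta']$. Let
$m:=\Ep[|\xi|^3+|\eta|^3]\in\RR^p$. Then
\[
\Ep[f(z+\tilde\xi+Km)]\le\Ep[f(z+\tilde\eta)]\qquad\text{for all }z\in\RR^p.
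\]
\end{lemma}

Note that the moments are matched before truncation. The inequality has no
remainder and holds for every $z$, so it can be applied $n$ times in
succession. The outcome is that the two distribution functions nearly agree up
to a horizontal displacement.

\begin{theorem}[Comparison of Maxima up to a Shift]\label{thm:shift}
Suppose that $M_3<\infty$. Let $\gamma\in(0,1)$ and $\beta>0$ satisfy
$\beta M_2u(\gamma)\le\sqrt n$, and put
\[
\delta:=\beta^{-1}\log(p/\gamma^2)+3K\beta^2n^{-1/2}M_3^3 .
\]
Then for all $t\in\RR$,
\[
\Pr(Z_0\le t-\delta)-4\gamma\le\Pr(T_0\le t)\le\Pr(Z_0\le t+\delta)+4\gamma .
\]
\end{theorem}

To remove the displacement, we need to know that $Z_0$ puts little mass on
short intervals.

\begin{lemma}[Anti-Concentration]\label{lem:anti}
The distribution function of $Z_0$ is Lipschitz with constant
$\Lambda:=2\sqrt{\log p}/\usig$.
\end{lemma}

Up to the constant, this is a case of Nazarov's inequality
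\cite{Nazarov,CCK17N}. Versions in terms of the expected maximum appear in
\cite{CCK15,CCKK26}. We claim no priority for the lemma or for the use of
logistic weights to prove it. We include the proof so that nothing is imported.

\begin{theorem}[\textbf{Main Result: Gaussian Approximation}]\label{thm:main}
For every $\gamma\in(0,1)$, with $\ell:=\log(p/\gamma)$,
\begin{equation}\label{eq:main}
\rho\lesssim\frac{\sqrt{\log p}}{\usig}
\Big\{n^{-1/6}M_3\,\ell^{2/3}+n^{-1/2}M_2\,u(\gamma)\,\ell\Big\}+\gamma .
\end{equation}
In particular, if $0<c_1\le\sigma_j^2\le C_1$ for all $j$, then \eqref{eq:CCK}
holds, even with $M_4^{1/2}$ deleted.
\end{theorem}

\begin{remark}[Comparison with other proofs]
Besides Slepian interpolation and leave-one-out expansions, the proof in
\cite{CCK13} uses stable majorants for the second and third partial
derivatives, a recentered truncation, an exponential inequality for
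self-normalized sums, and a choice of three parameters in two regimes. The
proof in \cite{CCK17} combines the same interpolation with a recursive
inequality for the Kolmogorov distance. The Gaussian approximations in
\cite{Koike21} and \cite[Theorem 2.1]{CCKK22} combine random replacement orders
with multipliers that match third moments and with Stein kernels. The most
economical earlier route that we know of is the one behind
\cite[Theorem 2(ii)]{CCKK26}, which builds on \cite[Lemma A.1]{CCKK22}. As
outlined in \cite[Section 1.4]{CCKK26}, it uses Slepian interpolation, an
exchange of each summand with an independent copy, a trapezoidal Taylor
identity with a fourth-order remainder, and a Bennett inequality. The extra
work in these later papers buys sharper bounds under their moment conditions.
For \eqref{eq:CCK}, Lemma~\ref{lem:swap} replaces all of these devices.
\end{remark}

\subsection{Examples}
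Let $B_n\ge1$ and suppose that $0<c_1\le\sigma_j^2\le C_1$ for all $j$. Each of
the following conditions is implied by the condition of the same name in
\cite{CCK13}:
\begin{itemize}
\item[(E.1)] $M_3^3\le4B_n$ and $\Ep[\exp(|x_{ij}|/B_n)]\le4$ for all $i,j$;
\item[(E.2)] $M_3^3\le4B_n$ and $\Ep[\max_jx_{ij}^4]\le4B_n^4$ for all $i$.
\end{itemize}

\begin{corollary}[Polynomial Rates]\label{cor:ex}
Let $q:=B_n^2\log^7(pn)/n$ under (E.1) and $q:=B_n^4\log^7(pn)/n$ under (E.2).
In either case, $\rho\le Cq^{1/6}$.
\end{corollary}

Thus $\rho$ decays polynomially in $n$ whenever $q$ does, which is
\cite[Corollary 2.1]{CCK13}.

\section{Consequences for the Multiplier Bootstrap}\label{sec:boot}

\subsection{Comparing two Gaussian maxima}
A shift also compensates for a change in the covariance matrix. The next lemma
implies \cite[Lemma 3.1]{CCK13}. A slightly sharper bound is given in
\cite[Proposition 2.1]{CCKK22}.

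\begin{lemma}[Gaussian Comparison]\label{lem:gg}
Suppose that $\usig^2\ge c_1>0$. Let $V\sim N(0,\Sigma^V)$ in $\RR^p$, and let
$\vartheta>0$ satisfy $\max_{j,k}|\Sigma^V_{jk}-\Sigma_{jk}|\le\vartheta$.
Then, for a constant $C_2\ge1$ depending only on $c_1$,
\[
\sup_{t\in\RR}\big|\Pr(\max_jV_j\le t)-\Pr(Z_0\le t)\big|
\le\omega(\vartheta):=\min\big\{1,\ C_2\vartheta^{1/2}(1\vee\log(p/\vartheta))\big\}.
\]
\end{lemma}

\subsection{Validity of the bootstrap}
Draw i.i.d.\ standard normal multipliers $e_1,\dots,e_n$ independently of the
data $(x_i)$, and write $\Pr_e$ for probability given the data. Put
\[
W_0:=\max_j\frac1{\sqrt n}\sum_{i=1}^nx_{ij}e_i,\qquad
\Delta:=\max_{j,k}\Big|\frac1n\sum_{i=1}^nx_{ij}x_{ik}-\Sigma_{jk}\Big| .
\]
Let $T$ be a function of the data, and $W$ a function of the data and the
multipliers, such that for some $\zeta_1,\zeta_2\ge0$,
\begin{equation}\label{eq:approx}
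\Pr(|T-T_0|>\zeta_1)\le\zeta_2,\qquad
\Pr\big(\Pr_e(|W-W_0|>\zeta_1)>\zeta_2\big)\le\zeta_2 .
\end{equation}
Let $c_W(\alpha):=\inf\{t:\Pr_e(W\le t)\ge\alpha\}$ and
$c_{Z_0}(\alpha):=\inf\{t:\Pr(Z_0\le t)\ge\alpha\}$. Finally, let
$\rho_\ominus$ be the supremum over $\alpha\in(0,1)$ of the probability that
exactly one of the events $\{T\le c_W(\alpha)\}$ and
$\{T_0\le c_{Z_0}(\alpha)\}$ occurs.

\begin{theorem}[Validity of the Multiplier Bootstrap]\label{thm:boot}
If $\usig^2\ge c_1>0$ and \eqref{eq:approx} holds, then for all $\vartheta>0$,
\[
\rho_\ominus\le2\rho+2\omega(\vartheta)+\Pr(\Delta>\vartheta)+4\Lambda\zeta_1+4\zeta_2 .
\]
Moreover, $|\Pr(T\le c_W(\alpha))-\alpha|\le\rho_\ominus+\rho$ for all
$\alpha\in(0,1)$.
\end{theorem}

This implies \cite[Theorem 3.2]{CCK13}, because $\omega\le\omega^{2/3}$ and only
the case $\zeta_1\le1$ of that theorem is nontrivial. Taking $T=T_0$, $W=W_0$
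and $\zeta_1=\zeta_2=0$ gives \cite[Theorem 3.1]{CCK13}.

\appendix

\section{Preliminaries}\label{app:prelim}

The function $f$ in \eqref{eq:f} takes values in $(0,1)$ and decreases in each
coordinate. Define the weights $\pi_j(z):=e^{z_j}f(z)$, whose sum is
$1-f(z)<1$. Since $1/f(z+w)=1/f(z)+\sum_je^{z_j}(e^{w_j}-1)$, we have
\begin{equation}\label{eq:id}
f(z+w)=\frac{f(z)}{1+\sum_j\pi_j(z)(e^{w_j}-1)} .
\end{equation}
Directly from the definitions, if $\max_j|w_j|\le1$, then
\begin{equation}\label{eq:stable}
e^{-1}f(z)\le f(z+w)\le ef(z),\qquad\text{and hence}\qquad
\pi_j(z+w)\ge e^{-2}\pi_j(z).
\end{equation}
The first derivatives are
\begin{equation}\label{eq:der}
\partial_jf=-f\pi_j,\qquad\partial_k\pi_j=\pi_j(1\{j=k\}-\pi_k).
\end{equation}

We also use Gaussian integration by parts \cite[Section A.6]{Talagrand}: if
$Y\sim N(0,\Sigma)$, with $\Sigma$ possibly singular, and $h:\RR^p\to\RR$ is a
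$C^1$ function with bounded gradient, then
\begin{equation}\label{eq:stein}
\Ep[Y_jh(Y)]=\sum_k\Sigma_{jk}\Ep[\partial_kh(Y)] .
\end{equation}

\section{Proofs for Section \ref{sec:GA}}

\subsection{Proof of Lemma \ref{lem:swap}}\label{app:swap}
Fix $z$, and write $\av{v}:=\sum_j\pi_j(z)v_j$ for $v\in\RR^p$. Step 1 shows
that the replacement costs at most a factor $1+27e\av{m}$. Step 2 shows that
the shift gains this factor back.

\textbf{Step 1.} Let $w\in\RR^p$ and $v:=e^{\tilde w}-1$. In every coordinate,
\[
|v|\le2|w|,\qquad|v-w|\le w^2,\qquad|v-w-w^2/2|\le2|w|^3 .
\]
For $|w_j|\le1$ these bounds follow from the exponential series, and for
$|w_j|>1$ they hold because $v_j=0$. Put $s:=\av{v}$ and $R:=\av{|w|^3}$. The
weights sum to less than one, so H\"older's inequality gives
$\av{|w|}\le R^{1/3}$ and $\av{w^2}\le R^{2/3}$. Therefore
\[
|s-\av{w}-\av{w^2}/2|\le2R,\qquad
|s^2-\av{w}^2|=|\av{v-w}\av{v+w}|\le3R,\qquad|s|^3\le8R .
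\]
By \eqref{eq:id},
\[
\frac{f(z+\tilde w)}{f(z)}=\frac1{1+s}=1-s+s^2-\frac{s^3}{1+s},
\]
and $0<1/(1+s)\le e$ by \eqref{eq:stable}. Since $2+3+8e<27$, it follows that
for all $w\in\RR^p$,
\[
\Big|\frac{f(z+\tilde w)}{f(z)}-Q(w)\Big|\le27\av{|w|^3},\qquad
Q(w):=1-\av{w}-\av{w^2}/2+\av{w}^2 .
\]
The polynomial $Q$ has degree two, so $\Ep[Q(\xi)]=\Ep[Q(\eta)]$. Using also
$f(z)\le ef(z+\tilde\eta)$, we get
\begin{equation}\label{eq:cost}
\Ep[f(z+\tilde\xi)]\le\Ep[f(z+\tilde\eta)]+27f(z)\av{m}
\le(1+27e\av{m})\,\Ep[f(z+\tilde\eta)] .
\end{equation}

\textbf{Step 2.} Apply \eqref{eq:id} at the point $z+\tilde\xi$ with increment
$Km$. We have $e^{Km_j}-1\ge Km_j\ge0$, and
$\pi_j(z+\tilde\xi)\ge e^{-2}\pi_j(z)$ by \eqref{eq:stable}. Hence
\[
f(z+\tilde\xi+Km)\le\frac{f(z+\tilde\xi)}{1+e^{-2}K\av{m}}
=\frac{f(z+\tilde\xi)}{1+27e\av{m}} .
\]
The denominator is not random. Take expectations and use \eqref{eq:cost}. \qed

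\subsection{Proof of Theorem \ref{thm:shift}}\label{app:shift}

\textbf{Step 1.} (Replacement) Let $\xi_i:=\beta x_i/\sqrt n$,
$\eta_i:=\beta y_i/\sqrt n$ and $m_i:=\Ep[|\xi_i|^3+|\eta_i|^3]$, and put
\[
S_i:=\sum_{k\le i}(\tilde\xi_k+Km_k)+\sum_{k>i}\tilde\eta_k,\qquad0\le i\le n .
\]
Lemma~\ref{lem:swap}, applied conditionally on the summands with $k\ne i$,
gives $\Ep[f(z+S_i)]\le\Ep[f(z+S_{i-1})]$. Hence
$\Ep[f(z+S_n)]\le\Ep[f(z+S_0)]$. Since
$\Ep[|y_{ij}|^3]\le2(\Ep[x_{ij}^2])^{3/2}\le2\Ep[|x_{ij}|^3]$, every coordinate
of $K\sum_im_i$ is at most $A:=3K\beta^3n^{-1/2}M_3^3$. Write
$X^*:=\beta^{-1}\sum_i\tilde\xi_i$ and $Y^*:=\beta^{-1}\sum_i\tilde\eta_i$.
As $f$ is decreasing,
\begin{equation}\label{eq:order}
\Ep[f(z+\beta X^*+A)]\le\Ep[f(z+\beta Y^*)]\qquad\text{for all }z\in\RR^p .
\end{equation}

\textbf{Step 2.} (From $f$ to indicators) Note that
$\beta\delta=A+\log(p/\gamma^2)$. Set every coordinate of $z$ equal to
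$-\beta t-A-\log(p/\gamma)$. If $\max_jX^*_j\le t$, then all coordinates of
$z+\beta X^*+A$ are at most $\log(\gamma/p)$, so $f$ is at least
$1/(1+\gamma)\ge1-\gamma$ at this point. If $\max_jY^*_j>t+\delta$, then some
coordinate of $z+\beta Y^*$ exceeds $\log(1/\gamma)$, so $f$ is at most
$\gamma$ at this point. Thus \eqref{eq:order} gives
\begin{equation}\label{eq:levy}
\Pr(\max_jX^*_j\le t)-\gamma\le\Pr(\max_jY^*_j\le t+\delta)+\gamma .
\end{equation}

\textbf{Step 3.} (Removing the truncation) Since
$\beta M_2u(\gamma)\le\sqrt n$, with probability at least $1-\gamma$ we have
$|\xi_{ij}|\le1$ for all $i,j$, and then $X^*=X$. Likewise
$\Pr(Y^*\ne Y)\le\gamma$. So \eqref{eq:levy} yields the upper bound. The lower
bound follows by exchanging $(\xi_i)$ and $(\eta_i)$, which leaves each $m_i$
unchanged, and replacing $t$ with $t-\delta$. \qed

\subsection{Proof of Lemma \ref{lem:anti}}
For $\beta>0$, let $G_\beta(t):=\Ep[f(\beta(Y-t))]$. Below, $f$ and $\pi_j$ are
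evaluated at $\beta(Y-t)$. By \eqref{eq:der},
$G_\beta'(t)=\beta\Ep[f\sum_j\pi_j]\ge0$. By \eqref{eq:stein}, \eqref{eq:der}
and $\Sigma_{jk}\le\sigma_j\sigma_k$,
\[
\Ep\Big[\frac{Y_j}{\sigma_j}\pi_j\Big]
=\beta\Ep\Big[\pi_j\Big(\sigma_j-\sum_k\frac{\Sigma_{jk}}{\sigma_j}\pi_k\Big)\Big]
\ge\beta\Ep\Big[\sigma_j\pi_j-\pi_j\sum_k\sigma_k\pi_k\Big].
\]
Summing over $j$ and using $\sum_j\pi_j=1-f$, we obtain
\[
\Ep\Big[\sum_j\frac{Y_j}{\sigma_j}\pi_j\Big]
\ge\beta\Ep\Big[f\sum_k\sigma_k\pi_k\Big]\ge\usig\,G_\beta'(t).
\]
The left side is at most $\Ep[N]$, where
$N:=\max\{0,Y_1/\sigma_1,\dots,Y_p/\sigma_p\}$. By Jensen's inequality,
$e^{\lambda\Ep[N]}\le1+pe^{\lambda^2/2}\le p^2e^{\lambda^2/2}$ for $\lambda>0$,
and the choice $\lambda=2\sqrt{\log p}$ gives $\Ep[N]\le2\sqrt{\log p}$. Hence
$G_\beta$ is $\Lambda$-Lipschitz. As $\beta\to\infty$,
$f(\beta(Y-t))\to1\{Z_0\le t\}$ outside the event $\{Z_0=t\}$, which is null
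because every $\sigma_j$ is positive. So $G_\beta(t)\to\Pr(Z_0\le t)$ for each
$t$, and the limit is $\Lambda$-Lipschitz. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}
We may assume that $M_3<\infty$. Define $\beta$ by
\[
\beta^{-1}:=\max\{n^{-1/6}M_3\,\ell^{-1/3},\ n^{-1/2}M_2\,u(\gamma)\}.
\]
Then Theorem~\ref{thm:shift} applies, and since $\log(p/\gamma^2)\le2\ell$,
\[
\delta\le(2+3K)\,n^{-1/6}M_3\,\ell^{2/3}+2n^{-1/2}M_2\,u(\gamma)\,\ell .
\]
Theorem~\ref{thm:shift} and Lemma~\ref{lem:anti} give
$\rho\le\Lambda\delta+4\gamma$, which proves \eqref{eq:main}.

Now let $c_1\le\sigma_j^2\le C_1$ for all $j$, and put
$r:=n^{-1/6}M_3\log^{7/6}(pn/\gamma)$. By \eqref{eq:main},
\[
\rho\le C\{r+n^{-1/2}u(\gamma)\log^{3/2}(pn/\gamma)+\gamma\},
\]
where we may take $C\ge1$. Because $\rho\le1$, we may replace $r$ by
$\min\{r,1\}$. This is at most
$r^{3/4}=n^{-1/8}M_3^{3/4}\log^{7/8}(pn/\gamma)$, and \eqref{eq:CCK} follows.
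\qed

\subsection{Proof of Corollary \ref{cor:ex}}
We may assume that $q<1$. Put $L:=\log(pn)\ge1$ and $\gamma:=q^{1/6}$. Then
$\gamma\ge1/n$, so $\ell\le L$, and the term of \eqref{eq:main} that contains
$M_3$ is at most $Cq^{1/6}$. Under either condition,
$\Ep[y_{ij}^2]=\Ep[x_{ij}^2]\le8B_n^2$. The union bound, Markov's inequality
and the Gaussian tail bound give $u(\gamma)\le CB_nL$ under (E.1), and
$u(\gamma)\le CB_n\{L+(n/\gamma)^{1/4}\}$ under (E.2). It remains to note that
$n^{-1/2}B_nL^{5/2}\le q^{1/2}$ in both cases, and that under (E.2),
$n^{-1/2}B_nL^{3/2}(n/\gamma)^{1/4}\le(q/\gamma)^{1/4}\le q^{1/6}$. \qed

\section{Proofs for Section \ref{sec:boot}}

\subsection{Proof of Lemma \ref{lem:gg}}
We may assume that $\vartheta<1$ and that $V$ is independent of $Y$. We add a
shift to the usual Gaussian interpolation, as used in
\cite{Chatterjee05b,CCK15}. For $\beta>0$ and $z\in\RR^p$, put
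$A:=3\beta^2\vartheta/2$ and
\[
\Psi(s):=\Ep\big[f\big(z+\beta\sqrt s\,V+\beta\sqrt{1-s}\,Y+sA\big)\big],
\qquad0\le s\le1 .
\]
By \eqref{eq:der}, $\sum_j\partial_jf=-f(1-f)$ and
$\partial_j\partial_kf=f\pi_j(2\pi_k-1\{j=k\})$, so that
$\sum_{j,k}|\partial_j\partial_kf|\le3f(1-f)$. Hence \eqref{eq:stein} gives,
for $0<s<1$,
\[
\Psi'(s)=\Ep\Big[\frac{\beta^2}2\sum_{j,k}(\Sigma^V_{jk}-\Sigma_{jk})
\partial_j\partial_kf-Af(1-f)\Big]\le0 .
\]
Thus \eqref{eq:order} holds with $(V,Y)$ in place of $(X^*,Y^*)$, and by
symmetry with $(Y,V)$. Step 2 of Appendix~\ref{app:shift} then gives
\eqref{eq:levy} for both pairs, with
$\delta=3\beta\vartheta/2+\beta^{-1}\log(p/\gamma^2)$. Take
$\gamma=\vartheta^{1/2}$ and minimize over $\beta$, so that
$\delta=\sqrt{6\vartheta\log(p/\vartheta)}$. By Lemma~\ref{lem:anti}, the
supremum in the statement is at most
$\Lambda\delta+2\vartheta^{1/2}\le C_2\vartheta^{1/2}\log(p/\vartheta)$. It is
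also at most $1$. \qed

\subsection{Proof of Theorem \ref{thm:boot}}
We follow the quantile comparison of \cite[Appendix C]{CCK13}. Let $G$ be the
distribution function of $Z_0$. It is $\Lambda$-Lipschitz, so
$G(c_{Z_0}(\alpha))=\alpha$. Outside an event of probability at most
$\Pr(\Delta>\vartheta)+2\zeta_2$, the data satisfy
\[
\Delta\le\vartheta,\qquad|T-T_0|\le\zeta_1,\qquad
\Pr_e(|W-W_0|>\zeta_1)\le\zeta_2 .
\]
Fix such data. Under $\Pr_e$, the variable $W_0$ is the maximum of a centered
Gaussian vector with covariance matrix $n^{-1}\sum_ix_ix_i'$. By
Lemma~\ref{lem:gg},
\[
\sup_t|\Pr_e(W\le t)-G(t)|\le\kappa:=\omega(\vartheta)+\Lambda\zeta_1+\zeta_2 .
\]
Since $G$ is continuous, this gives $|G(c_W(\alpha))-\alpha|\le\kappa$.
Consequently, if exactly one of $T\le c_W(\alpha)$ and
$T_0\le c_{Z_0}(\alpha)$ holds, then $T_0$ lies in the nonrandom interval
\[
I:=\{t:|G(t)-\alpha|\le\kappa+\Lambda\zeta_1\}.
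\]
Because $G(Z_0)$ is uniform on $[0,1]$, we have
$\Pr(T_0\in I)\le\Pr(Z_0\in I)+2\rho\le2(\kappa+\Lambda\zeta_1)+2\rho$. This
proves the first claim. The second follows from
$|\Pr(T_0\le c_{Z_0}(\alpha))-\alpha|\le\rho$. \qed

\begin{thebibliography}{99}
\small

\bibitem{Chatterjee05a}
Chatterjee, S. (2005). A simple invariance theorem. arXiv:math/0508213.

\bibitem{Chatterjee05b}
Chatterjee, S. (2005). An error bound in the Sudakov--Fernique inequality.
arXiv:math/0510424.

\bibitem{CCK13}
Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian approximations
and multiplier bootstrap for maxima of sums of high-dimensional random vectors.
\textit{Ann. Statist.} \textbf{41} 2786--2819. arXiv:1212.6906.

\bibitem{CCK15}
Chernozhukov, V., Chetverikov, D. and Kato, K. (2015). Comparison and
anti-concentration bounds for maxima of Gaussian random vectors.
\textit{Probab. Theory Related Fields} \textbf{162} 47--70.

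\bibitem{CCK17}
Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Central limit theorems
and bootstrap in high dimensions. \textit{Ann. Probab.} \textbf{45} 2309--2352.

\bibitem{CCK17N}
Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Detailed proof of
Nazarov's inequality. arXiv:1711.10696.

\bibitem{CCKK22}
Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2022). Improved
central limit theorem and bootstrap approximations in high dimensions.
\textit{Ann. Statist.} \textbf{50} 2562--2586.

\bibitem{CCKK26}
Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2026). Sharp
high-dimensional Gaussian approximations over rectangles without covariance
restrictions. arXiv:2611.21474.

\bibitem{DZ20}
Deng, H. and Zhang, C.-H. (2020). Beyond Gaussian approximation: Bootstrap for
maxima of sums of independent random vectors. \textit{Ann. Statist.}
\textbf{48} 3643--3671.

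\bibitem{Freedman}
Freedman, D. A. (1975). On tail probabilities for martingales.
\textit{Ann. Probab.} \textbf{3} 100--118.

\bibitem{GZ26}
Gao, Z. and Zhang, W. (2026). Cubic-root Gaussian approximation under
unrestricted covariance. arXiv:2608.30221.

\bibitem{Koike21}
Koike, Y. (2021). Notes on the dimension dependence in high-dimensional central
limit theorems for hyperrectangles. \textit{Jpn. J. Stat. Data Sci.}
\textbf{4} 257--297. arXiv:1911.00160.

\bibitem{KMB21}
Kuchibhotla, A. K., Mukherjee, S. and Banerjee, D. (2021). High-dimensional
CLT: Improvements, non-uniform extensions and large deviations.
\textit{Bernoulli} \textbf{27} 192--217.

\bibitem{Lindeberg}
Lindeberg, J. W. (1922). Eine neue Herleitung des Exponentialgesetzes in der
Wahrscheinlichkeitsrechnung. \textit{Math. Z.} \textbf{15} 211--225.

\bibitem{LM26}
Lopes, M. E. and Masini, R. (2026). High-dimensional Gaussian and bootstrap
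approximation: Near $1/\sqrt n$ rates with general covariance.
arXiv:2611.17923.

\bibitem{Nazarov}
Nazarov, F. (2003). On the maximal perimeter of a convex set in $\RR^n$ with
respect to a Gaussian measure. In \textit{Geometric Aspects of Functional
Analysis}. Lecture Notes in Math. \textbf{1807} 169--187. Springer.

\bibitem{Talagrand}
Talagrand, M. (2003). \textit{Spin Glasses: A Challenge for Mathematicians}.
Springer.

\end{thebibliography}

\end{document}
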